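\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\cH{\mathcal H}
\def\bH{\overline{\mathcal H}}
\def\cT{\mathcal T}
\def\cR{\mathcal R}
\def\cQ{\mathcal Q}
\def\cV{\mathcal V}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fo{\mathfrak o}
\def\fp{\mathfrak p}
\def\ZZ{\mathbb Z}

\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exam}{Example}

\title{Matching of orbital integrals (transfer)\\ for principal series blocks of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a quasi--split group over a non--Archimedean local field $F$ of any characteristic, and $G'$ an endoscopic group of $G$. For every principal series block of $G(F)$, of any depth, we give an explicit transfer of the Bernstein subalgebra of the Hecke algebra, and in particular of its center. This contains a theorem of Lemaire and Mishra and removes their restrictions on the depth, on $G'$ and on the characteristic. The same formula transfers the whole Hecke algebra when the unitary principal series of the block are irreducible. When $G$ is split with connected center and the residual characteristic exceeds $7$, we transfer the whole Hecke algebra of every principal series block. The formula then has supercuspidal correction terms, indexed by a short table. In characteristic zero we determine exactly when they cannot be avoided.
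\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\noindent{\bf 0.1.} --- Let $F$ be a non--Archimedean local field of residual characteristic $p$, $G$ a connected reductive $F$--group, and $G'$ an endoscopic group of $G$. When ${\rm char}(F)=0$, every test function on $G(F)$ has a transfer to $G'(F)$ \cite{N,W}, but this theorem provides no formula. Formulas are known for special families, such as the spherical functions and the Deligne--Lusztig functions \cite{KV}.

Another family was found by Lemaire and Mishra \cite{LM}, who adapted the work of Haines on base change \cite{Ha}. They take $G$ split, a depth zero character $\chi_0$ of the maximal compact subgroup of a split maximal torus, and the split endoscopic group $G'$ that Roche \cite{R} attaches to $\chi_0$. They compute a transfer of each element in the {\it center} of the Hecke algebra of $\chi_0$, provided that ${\rm char}(F)=0$ or $p$ is large, and they name positive depth as a next step. For base change, that step has since been taken by Li \cite{Li}, and Jiang \cite{J} has treated depth zero over function fields. For endoscopy, Bartling and Ito \cite{BI} have proved the spherical fundamental lemma in every positive characteristic.

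We prove the theorem of \cite{LM} for quasi--split groups, with no condition on the depth or on the characteristic, and for endoscopic groups that need not be split or related to $\chi_0$. We then pass from the center to the whole Hecke algebra. There the transfer can be forced out of the principal series.

\vskip2mm
\noindent{\bf 0.2.} --- Suppose $G$ is quasi--split, with Borel pair $(B,T)$. Let $\chi_0$ be any character of the maximal compact subgroup of $T(F)$, and $\fs$ the corresponding Bernstein block. The orbital integrals of a function depend only on its class in the cocenter $\bH(G)$ of the Hecke algebra. For a parabolic subgroup $P=MU$, the Jacquet functor has a transpose $t_P:\bH(M)\rightarrow\bH(G)$. If $\fs$ has one of Roche's types, then $t_B$ is induced by the embedding of the Bernstein subalgebra, which contains the center. Our first result (\ref{first theorem}) holds for every $F$.

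\begin{thm1}
For every test function $a$ on $T(F)$, an explicit sum $\sum_j t_{B'}(a^j)$ is a transfer of $t_B(a)$. If the unitary principal series in $\fs$ are irreducible, every class in the block $\fs$ of $\bH(G)$ is of the form $t_B(a)$.
\end{thm1}

For split $G$ and $G'$, the $a^j$ are just conjugates of $a$ under the Weyl group. The second assertion applies, for instance, to all principal series blocks of $SO_{2n+1}$.

\vskip2mm
\noindent{\bf 0.3.} --- Now let $G$ be split with connected center, so that all its endoscopic groups are split. Assume $p>7$; a weaker condition is given in \ref{second theorem}. In \ref{exceptional pairs} we define {\it exceptional pairs} $(M,\psi_0)$, where $M$ is a Levi subgroup whose simple factors are of type $G_2$, $C_3$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$. To each of them we attach finitely many combinations $h_\eta$ of Deligne--Lusztig functions on $M(F)$.

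\begin{thm2}
The block $\fs$ of $\bH(G)$ is spanned by the classes $t_B(a)$ and the images under $t_P$ of the central translates of the $h_\eta$. Each of the latter has an explicit transfer, which is a sum of images of supercusp forms on Levi subgroups of $G'$.
\end{thm2}

It would be natural to expect that a function in a principal series block always has a transfer in principal series blocks, as is the case for central functions. This is false. Theorem 3 (\ref{second theorem}) gives the exact condition, which in the setting of \cite{LM} reads as follows.

\begin{thm3}
Suppose moreover that ${\rm char}(F)=0$, that $\chi_0$ has depth zero, and that $G'$ is the group attached to $\chi_0$. Then every function in $\fs$ has a transfer in the principal series blocks of $G'(F)$ if and only if the center of $G'$ is connected.
\end{thm3}

The smallest counterexample is $G=G_2$, with $\chi_0$ of order $2$ and $G'=SO_4$.

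\vskip2mm
\noindent{\bf 0.4.} --- The proofs rest on the following earlier work.

In characteristic zero, the first assertion of theorem 1 is the transpose of Hiraga's theorem that Jacquet functors commute with endoscopic lifting \cite{Hi}. We prove it in the form we need, by the method of elementary functions \cite{La,Ha,LM} and Arthur's spectral transfer \cite{A2}.

To reach non--central functions we study the virtual characters all of whose proper Jacquet modules vanish. The Langlands classification and the Aubert involution show that they come from reducible unitary principal series. This argument is the group version of one used for the weights of Hecke algebra modules by Barbasch--Ciubotaru \cite{BC} and Mackie \cite{Ma}, after Evens--Mirkovi\'c \cite{EM}. The table of exceptional pairs is essentially that of the commuting triples of rank zero in \cite{BFM}; compare also Keys \cite{Ke}. The functions $h_\eta$ are transferred by the theorem of Kazhdan and Varshavsky \cite{KV}.

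Positive characteristic is reached through close local fields \cite{De,K2}, as in \cite{BI}. That paper works with unramified groups and parahoric level. We need arbitrary level and ramified data, so we give a direct argument.

\vskip2mm
\noindent{\bf 0.5.} --- Section \ref{main results} contains the precise statements. In section \ref{descent} we show that the maps $t_P$ commute with transfer when ${\rm char}(F)=0$. In section \ref{cocenter} we bound the part of the cocenter that they miss. In section \ref{DL} we show that the $h_\eta$ fill this part, and we finish the proofs in characteristic zero. Section \ref{close fields} deals with positive characteristic.

\vskip2mm
\noindent{\bf 0.6.} --- One would like theorem 2 for all $p$, and we do not obtain this. For $p\leq 7$, the non--central functions remain untreated in certain blocks containing a reducible unitary principal series. There are two obstacles: the hypothesis on $p$ in \cite{KV}, and, for $p\leq 5$, further reducibility coming from wildly ramified characters. The necessity of the condition in theorem 3 is proved only in characteristic zero.

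\section{Main results}\label{main results}

\subsection{Notation}\label{notation}

Let $\fo$, $\fp$, $k$ be the ring of integers, maximal ideal and residue field of $F$. Put $q=\vert k\vert$ and fix a uniformizer $\varpi$. The group $G$ is quasi--split and has an $F$--pinning with Borel pair $(B,T)$. We write $W$ for the relative Weyl group and $\cT$ for the maximal compact subgroup of $T(F)$. Parabolic subgroups $P=MU$ and Levi subgroups are standard. Let $A_M$ be the maximal split central torus of $M$, and $\Lambda_M$ the lattice of the elements $\mu(\varpi)$, for $\mu$ a co--character of $A_M$. The functors $i_P$ and $r_P$ are normalized.

Let $\cH(G)$ be the algebra of locally constant compactly supported {\it measures} on $G(F)$, and $\bH(G)=\cH(G)/[\cH(G),\cH(G)]$. We write $\varepsilon_g$ for a Dirac measure, and $e_K$ for the Haar probability measure of a compact group $K$. Virtual characters have complex coefficients. The density theorem (\cite{K1,K2}; \cite{HL} in general) states:
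\begin{enumerate}
\item[(1)] an element of $\bH(G)$ on which all irreducible characters vanish is zero.
\end{enumerate}
Fix a character $\chi_0$ of $\cT$, and let $\fs$ be the corresponding block of $G(F)$. For a Levi subgroup $M$, let $\bH^\fs(M)$ be the sum of the blocks of $\bH(M)$ attached to the $W$--conjugates of $\chi_0$.

Let $(G',\mathcal G',s)$ be an endoscopic datum, with a Borel pair $(B',T')$ of $G'$ over $F$. We assume that $\mathcal G'$ is identified with ${}^LG'$; this is possible whenever $G_{\rm der}$ is simply connected or the datum is unramified. Let $\Delta$ be the factor $\Delta_0$ of \cite[3.7]{LS} attached to the pinning, with $\Delta_{\rm IV}$ omitted. In positive characteristic it is defined by the same formulas, as in \cite{LM,BI}. Put $I_\gamma(f)=\vert D_G(\gamma)\vert^{1/2}{\bf O}_\gamma(f)$. Then $f'\in\bH(G')$ is a {\it transfer} of $f\in\bH(G)$ if
$$
\sum_{\delta_1}I_{\delta_1}(f')=\sum_\gamma\Delta(\delta,\gamma)I_\gamma(f)\leqno{(2)}
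$$
for all strongly $G$--regular $\delta\in G'(F)$. Here $\delta_1$ runs over the conjugacy classes in the stable class of $\delta$, $\gamma$ runs over the conjugacy classes corresponding to $\delta$, and the centralizers carry matching measures.

Suppose $G$ is split, with roots $\Phi$ and positive roots $\Phi_+$. For $\kappa\in\check T$, put
$$
\Phi_{M,\kappa}=\{\alpha\in\Phi_M:\check\alpha(\kappa)=1\}.
$$
Let $M'_\kappa$ be the split group with maximal torus $T$ and roots $\Phi_{M,\kappa}$. It is an endoscopic group of $M$, with the obvious embedding of $L$--groups. We call such data {\it split}. Their transfer factor is equal to $1$ on $T(F)$. For $G'=G'_s$ we put $\Phi'=\Phi_{G,s}$, $\Phi'_+=\Phi'\cap\Phi_+$, and
$$
W^s=\{w\in W: w^{-1}\Phi'_+\subset\Phi_+\}.
$$
This is a set of representatives of $W'\backslash W$, where $W'$ is the Weyl group of $G'$.

We say that the center of $G$ is {\it connected} if it is a torus as a group scheme. Equivalently, $\check G_{\rm der}$ is simply connected, and then the same holds for every $M$. In that case, centralizers of semisimple elements of $\check M$ are connected \cite{St}. So the stabilizer of $\kappa$ in $W_M$ is the Weyl group of $\Phi_{M,\kappa}$, and all endoscopic data are equivalent to split ones.

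\subsection{The transpose of the Jacquet functor}\label{transpose}

The following construction is known \cite{Bu,Da}, but we need its explicit form. Let $P=MU$. Choose a co--character $\nu$ of $A_M$ which is positive on the roots in $U$, and put $z=\nu(\varpi)$. Let $K=K_{\bar U}K_MK_U$ be a compact open subgroup with an Iwahori decomposition. An element $m\in M(F)$ is {\it positive} if $mK_Um^{-1}\subset K_U$ and $m^{-1}K_{\bar U}m\subset K_{\bar U}$. Given $h\in\cH(M)$, we choose $K$ such that $z$ is positive and $h$ is $K_M$--biinvariant. If $h$ is supported on positive elements, put
$$
t^+(h)=e_K*(\delta_P^{-1/2}h)*e_K .
$$
Put $E=t^+(\varepsilon_z*e_{K_M})$. Let $\pi$ be an admissible representation. By Jacquet's lemma, the projection $\pi^K\rightarrow(r_P\pi)^{K_M}$ is surjective, it intertwines $t^+(h)$ with $h$, and its kernel is the subspace on which $E$ is nilpotent.

Bernstein's stabilization theorem \cite{Bu} says that, for some $N$, the $K$--invariants of any smooth representation are the direct sum of the kernel and the image of $E^N$, and that $E$ is invertible on the image. Apply this to $\cH(G)*e_K$. We obtain a $K$--biinvariant $E'\in\cH(G)$ such that
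$$
EE'=E'E,\qquad E{E'}^2=E',\qquad E^{N+1}E'=E^N.\leqno{(1)}
$$
For any $K_M$--biinvariant $h$ and for $n\geq1$ large, put
$$
t_P(h)={E'}^n*t^+(\varepsilon_z^n*h).\leqno{(2)}
$$
By (1), $E'$ acts on $\pi^K$ as zero on the nilpotent part of $E$ and as $E^{-1}$ on its invertible part. Therefore
$$
{\rm trace}\,\pi(t_P(h))={\rm trace}\,(r_P\pi)(h).\leqno{(3)}
$$
By \ref{notation}.(1), we obtain a map $t_P:\bH(M)\rightarrow\bH(G)$ which is independent of the choices. These maps are transitive in $P$. They respect blocks, and they commute with central translations and with unramified twists of $G(F)$.

\subsection{The first theorem}\label{first theorem}

The endoscopic datum provides a set of {\it admissible} isomorphisms $T'\rightarrow T$ over $F^{\rm sep}$. Let $\mathcal J$ be the set of those which are defined over $F$ and take the positive roots of $G'$ to positive roots of $G$. It may be empty. For $j\in\mathcal J$, the function $t\mapsto\Delta(t,j(t))$ extends to a character $\Delta_j$ of $T'(F)$. Indeed, $H^1(F,T_{\rm sc})$ is trivial and the $\chi$--data may be taken trivial, so only $\Delta_{{\rm III}_2}$ remains. For $a\in\cH(T)$, put $a^j=\Delta_j\cdot j^*a\in\cH(T')$.

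\begin{thm1}
Let $F$ be any non--Archimedean local field.
\begin{enumerate}
\item[(i)] For $a\in\cH(T)$, the class $\sum_{j\in\mathcal J}t_{B'}(a^j)$ is a transfer of $t_B(a)$. For a split datum, this class is $\sum_{w\in W^s}t_{B'}({}^wa)$.
\item[(ii)] Suppose that $i_B(\chi)$ is irreducible for all unitary characters $\chi$ of $T(F)$ extending $\chi_0$. Then $\bH^\fs(G)=t_B(\bH^\fs(T))$, so that {\rm(i)} transfers the whole block.
\end{enumerate}
\end{thm1}

For split $G$, the hypothesis of (ii) holds if the parameters of these $\chi$ have connected centralizers in $\check G$ (\cite{Ke}; cf. \ref{vanishing}). If the center of $G$ is connected, this is so for all $\chi_0$ when the simple factors of $G$ are of type $A$ or $B$. It is also so when $\chi_0$ has depth zero and Roche's group has connected center.

Here is the consequence for centers. Take a split datum. Let $(J,\rho)$ be a $G$--cover of $(\cT,\chi_0)$ in the sense of \cite{BK}. For $w\in W$, let $(J'_w,\rho'_w)$ be a $G'$--cover of $(\cT,{}^w\chi_0)$. We assume that $\rho$ and $\rho'_w$ are characters. Such covers exist in depth zero for all $p$, and in any depth under the hypotheses of \cite{R}. A central element $f$ of the Hecke algebra $\cH(G,\rho)$ acts on $i_B(\xi)^\rho$ by a scalar $\lambda_\xi(f)$. Let $f'_w$ be the central element of $\cH(G',\rho'_w)$ which acts on $i_{B'}(\xi)^{\rho'_w}$ by $\lambda_\xi(f)$, for all $\xi$ extending ${}^w\chi_0$.

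\begin{cor}
The sum $\sum_{w\in W^s}f'_w$ is a transfer of $f$.
\end{cor}

\begin{proof}
Let $a$ be the element of the block $\chi_0$ of $\cH(T)$ such that $\xi(a)=\lambda_\xi(f)$ for all $\xi$ extending $\chi_0$. For a cover, $\dim\pi^\rho=\dim(r_B\pi)^{\chi_0}$ \cite[7.9]{BK}. Hence $f$ and $t_B(a)$ have the same trace on every irreducible $\pi$, and $f=t_B(a)$ in $\bH(G)$. In the same way $f'_w=t_{B'}({}^wa)$.
\end{proof}

\begin{rem}
In depth zero, $f'_w$ is the function $(\omega'_\chi)^{-1}\zeta_{w,\chi}({}^w\!f)$ of \cite{LM}. Its class depends only on $W'w$, since Harish--Chandra induction over $k$ does not depend on the Borel subgroup. So the corollary contains the theorems of \cite[1.6, 1.7]{LM}, now for all $p$.
\end{rem}

\subsection{Exceptional pairs}\label{exceptional pairs}

In \ref{exceptional pairs} and \ref{second theorem}, $G$ is split with connected center, and $G'=G'_s$. For a character $\theta$ of $\cT$, let $\Phi_{M,\theta}$ be the set of $\alpha\in\Phi_M$ such that $\theta\circ\check\alpha$ is trivial on $\fo^\times$. If $\theta$ has depth zero, then $\Phi_{M,\theta}=\Phi_{M,x}$, where $x\in\check T$ is the value of the parameter of $\theta$ on a generator of $k^\times$.

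\begin{defi}
A subsystem $\Psi=\Phi_{M,x}$ is {\it exceptional} if each irreducible component of $\Phi_M$, together with its intersection with $\Psi$, is one of the following:
$$
\begin{array}{c|cccccccc}
\Phi_M & G_2 & C_3 & D_4 & F_4 & E_6 & E_7 & E_8 & E_8\\ \hline
\Psi & 2A_1 & 3A_1 & 4A_1 & 2A_2 & 3A_2 & 2A_3+A_1 & 2A_4 & A_5+A_2+A_1\\
n & 2&2&2&3&3&4&5&6
\end{array}
$$
A pair $(M,\psi_0)$ is {\it exceptional} if $\psi_0=\omega\vert_\cT\cdot\theta$, where $\omega$ is a character of $(M/M_{\rm der})(F)$, $\theta$ is a depth zero character of $\cT$, and $\Phi_{M,\theta}$ is exceptional. In particular, every pair $(T,\psi_0)$ is exceptional.
\end{defi}

For each exceptional pair, we fix $\omega$, $\theta$, and a Coxeter element $\sigma$ of the Weyl group $W_\Psi$ of $\Psi=\Phi_{M,\theta}$. Consider the lattice of points $v$ of the reduced apartment of $M$ at which all roots of $\Psi$ take integer values. Let $\Omega$ be its quotient by the coweight lattice of $\Phi_M$. The group $\Omega$ is dual to $\ZZ\Phi_M/\ZZ\Psi$. It is a product of cyclic groups, one of order $n$ for each component of $\Phi_M$. A character $\eta$ of $\Omega$ is {\it primitive} if it is faithful on each of them.

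Let $L$ be a split group over $k$ with maximal torus $T$, whose Weyl group contains $\sigma$. We write $R^L(\sigma,\theta)$ for the Deligne--Lusztig virtual character \cite{DL} attached to the torus of type $\sigma$ and to the following character of it: the one whose composition with the norm, over a splitting field, agrees with that of $\theta$.

Each $v$ as above is a vertex. Let $K_v\subset M(F)$ be its parahoric subgroup and $L_v$ its reductive quotient, whose root system contains $\Psi$. Put
$$
f_v=\overline{R^{L_v}(\sigma,\theta)}\;e_{K_v},\qquad
h_\eta=\omega^{-1}\,\vert\Omega\vert^{-1}\sum_{v\in\Omega}\eta(v)^{-1}f_v .
$$
The class of $f_v$ depends only on the image of $v$ in $\Omega$, because $T(F)$ induces all translations by coweights.

Let $\dot\sigma\in M(\fo)$ represent $\sigma$, and let $S$ be the unramified torus obtained by twisting $T$ by $\sigma$. The element $(\sigma v-v)(\varpi)\,\dot\sigma$ lies in $K_v$. By Lang's theorem it equals $g_v^{-1}{\rm Fr}(g_v)$, with $g_v$ in the parahoric subgroup of $v$ over an unramified extension. The maps $\iota_v={\rm Int}(g_v):S\rightarrow M$ are stably conjugate $F$--embeddings, and $\iota_v$ lifts the torus of type $\sigma$ in $L_v$. For $\kappa\in\check T$ fixed by $\sigma$, put $\eta_\kappa(v)=\langle{\rm inv}(\iota_v,\iota_0),\kappa\rangle$. The invariant is represented by the cocycle ${\rm Fr}\mapsto(v-\sigma v)(\varpi)$. Hence
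$$
\eta_\kappa(v)=\kappa(v-\sigma v)^{\pm1},\leqno{(1)}
$$
with a sign which depends only on the normalization of Tate--Nakayama duality. So $\eta_\kappa$ is a character of $\Omega$. Finally, $\sigma$ lies in the Weyl group of $M'_\kappa$, and we put
$$
h'_\kappa=\omega^{-1}\,\overline{R^{M'_\kappa}(\sigma,\theta)}\;e_{M'_\kappa(\fo)}\in\cH(M'_\kappa).
$$
Here $\omega$ is pulled back through the natural map $M'_\kappa\rightarrow M/M_{\rm der}$.

\subsection{The whole Hecke algebra}\label{second theorem}

We impose the following condition, which is empty for the types $A$ and $B$.
\begin{enumerate}
\item[(P)] $p>5$ if $G$ has a simple factor of type $C_l$ ($l\geq3$), $D_l$ ($l\geq4$), $G_2$, $F_4$ or $E_6$; and $p>7$ if $G$ has a simple factor of type $E_7$ or $E_8$.
\end{enumerate}
Let $w\in W^s$ and $\kappa=w^{-1}s$. By transport of structure, $w$ identifies $M'_\kappa$ with the Levi component of a standard parabolic subgroup $P'_w$ of $G'$.

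\begin{thm2}
Assume {\rm(P)}. The characteristic of $F$ and the depth of $\chi_0$ are arbitrary.
\begin{enumerate}
\item[(i)] The space $\bH^\fs(G)$ is spanned by the classes $t_P(\varepsilon_z*h_\eta)$. Here $(M,\psi_0)$ runs over the exceptional pairs with $\psi_0\in W\chi_0$, $\eta$ over the primitive characters, and $z$ over $\Lambda_M$.
\item[(ii)] A transfer of $t_P(\varepsilon_z*h_\eta)$ is
$$
\sum_w t_{P'_w}\big({}^w(\varepsilon_z*h'_{w^{-1}s})\big),
$$
where $w$ runs over the elements of $W^s$ such that $\kappa=w^{-1}s$ is fixed by $\sigma$ and $\eta_\kappa=\eta$. For these $\kappa$, the system $\Phi_{M,\kappa}$ is $W_M$--conjugate to $\Psi$, and $h'_\kappa$ is a supercusp form.
\end{enumerate}
\end{thm2}

The terms with $M=T$ are those of theorem 1.

\begin{thm3}
Assume {\rm(P)} and ${\rm char}(F)=0$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] every element of $\bH^\fs(G)$ has a transfer in the sum of the principal series blocks of $\bH(G')$;
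\item[(b)] there is no exceptional pair $(M,\psi_0)$ with $M\neq T$ and $\psi_0\in W\chi_0$ such that $\Phi_{M,\psi_0}=\Phi_M\cap w^{-1}\Phi'$ for some $w\in W$.
\end{enumerate}
If $\chi_0$ has depth zero and $\Phi'=\Phi_{G,\chi_0}$, they hold if and only if the center of $G'$ is connected.
\end{thm3}

By theorem 2, (b) implies (a) in any characteristic.

\begin{exam}
Let $G=G_2$, $p>5$, and let $\chi_0$ have order $2$. Then $(G,\chi_0)$ is exceptional, $\sigma=-1$, and $\Omega=\{0,v\}$ with $L_v=SO_4$. For $G'=SO_4$, the orbit $Ws$ consists of the three involutions of $\check T$, and two of them satisfy $\eta_\kappa\neq1$. So the principal series function $\frac12(f_0-f_v)$ transfers to twice a cuspidal Deligne--Lusztig function of $SO_4$.
\end{exam}

\section{The maps $t_P$ and transfer (${\rm char}(F)=0$)}\label{descent}

In this section ${\rm char}(F)=0$. Besides the existence of transfer, we use two results of Arthur (\cite[6.2, 6.3]{A2}; see also \cite[2.6]{LM}):
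\begin{enumerate}
\item[(A1)] for each stable tempered virtual character $D'$ of $G'(F)$, there is a tempered virtual character $D$ of $G(F)$, its {\it lift}, such that $D(f)=D'(f')$ whenever $f'$ is a transfer of $f$;
\item[(A2)] a function on which all such $D'$ vanish has zero strongly regular stable orbital integrals.
\end{enumerate}

\subsection{Statement}\label{descent statement}

Let $P=MU$ and $\nu$ be as in \ref{transpose}. Let $\mathcal N$ be the finite set of $B'$--dominant $F$--rational co--characters $\nu'$ of $T'$ which some admissible isomorphism takes to $\nu$. Each $\nu'\in\mathcal N$ defines a standard parabolic subgroup $P'_{\nu'}$ of $G'$. Its Levi component $M'_{\nu'}$ is an endoscopic group of $M$. A strongly $G$--regular $\delta\in M'_{\nu'}(F)$ corresponds to $\gamma\in M(F)$ if the two elements correspond for $(G',G)$ and the resulting isomorphism of centralizers takes $\nu'$ to $\nu$. On such pairs, $\Delta$ is a transfer factor for $(M'_{\nu'},M)$ \cite[I.3.1]{MW}, and we use this normalization.

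\begin{prop}
Let $h\in\cH(M)$, and for $\nu'\in\mathcal N$ let $h_{\nu'}\in\cH(M'_{\nu'})$ be a transfer of $h$. Then $\sum_{\nu'}t_{P'_{\nu'}}(h_{\nu'})$ is a transfer of $t_P(h)$.
\end{prop}

For $P=B$, the map $j\mapsto j^{-1}\nu$ is a bijection $\mathcal J\rightarrow\mathcal N$, and $a^j$ is a transfer of $a$. So the proposition gives theorem 1.(i) in characteristic zero.

For a split datum, $\mathcal N$ consists of the $w\nu$ with $w\in W^s$, and it is in bijection with $W'\backslash W/W_M$. The element $w$ identifies the split datum $M'_{w^{-1}s}$ with $M'_{w\nu}$. The two transfer factors agree, because both equal $1$ on $T(F)$.

\subsection{Contracting elements}\label{contracting}

Let $\gamma\in G(F)$ be strongly regular. A co--character $\mu$ of its centralizer is {\it adapted} to $\gamma$ if it is conjugate to $\nu$ and if $\vert\alpha(\gamma)\vert<1$ for all roots $\alpha$ with $\langle\alpha,\mu\rangle>0$. Such a $\mu$ is dominant for any positive system containing all $\alpha$ with $\vert\alpha(\gamma)\vert<1$. Hence it is unique, and so it is defined over $F$. For a strongly $G$--regular $\delta\in G'(F)$, we make the same definition, transporting the roots {\it of $G$} and the conjugates of $\nu$ to the centralizer of $\delta$.

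Let $M^+\subset M(F)$ be the open set of elements whose eigenvalues on ${\rm Lie}(U)$ have absolute value $<1$. The co--character $\nu$ is adapted to each strongly regular element of $M^+$. So two such elements which are conjugate in $G(F)$ are conjugate in $M(F)$.

\begin{lem}
Let $h\in\cH(M)$ be supported in $M^+$. Then $I_m(t_P(h))=I^M_m(h)$ for strongly regular $m\in M^+$, and $I_\gamma(t_P(h))=0$ if $\gamma$ is not conjugate to an element of the support of $h$.
\end{lem}

\begin{proof}
The map $G(F)\times M^+\rightarrow G(F)$, $(g,m)\mapsto gmg^{-1}$, is submersive. So the direct image $f$ of $e_K\otimes\delta_P^{-1/2}h$ lies in $\cH(G)$. For a locally integrable invariant function $\Theta$, we have
$$
\int_{G(F)}\Theta f=\int_{M(F)}\Theta\,\delta_P^{-1/2}h.\leqno{(1)}
$$
By Casselman's theorem \cite{C}, the character of $\pi$ agrees with that of $\delta_P^{1/2}r_P\pi$ on the regular elements of $M^+$. Thus $f=t_P(h)$ in $\bH(G)$. On $M^+$ we have $\vert D_G\vert^{1/2}=\delta_P^{-1/2}\vert D_M\vert^{1/2}$. The lemma follows by applying the Weyl integration formula to both sides of (1).
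\end{proof}

\subsection{Proof of the proposition of \ref{descent statement}}

By \cite[4.4]{LS}, there are constants $c_{\nu'}\neq0$ such that, for all $n\geq0$,
$$
h_{\nu',n}=c_{\nu'}^n\,\varepsilon_{\nu'(\varpi)}^n*h_{\nu'}\quad\hbox{is a transfer of}\quad h_n=\varepsilon_{\nu(\varpi)}^n*h .
$$
Put $f_n=t_P(h_n)$ and $f'_n=\sum_{\nu'}t_{P'_{\nu'}}(h_{\nu',n})$. Suppose first that $n$ is large. Then $h_n$ is supported in $M^+$, and $\nu'$ is adapted to every strongly $G$--regular element in the support of $h_{\nu',n}$. So the lemma of \ref{contracting} applies to all these functions. We check \ref{notation}.(2) for $f_n$ and $f'_n$ at an element $\delta$.

If no co--character is adapted to $\delta$, both sides vanish. Otherwise, after conjugating $\delta$ in $G'(F)$, we may assume that the adapted co--character is some $\nu'\in\mathcal N$. Two $F$--rational co--characters which are geometrically conjugate are rationally conjugate. Hence each stable conjugate of $\delta$ is $G'(F)$--conjugate to an element of $M'_{\nu'}(F)$ to which $\nu'$ is adapted. This element is unique up to $M'_{\nu'}(F)$--conjugacy, and it is stably conjugate to $\delta$ in $M'_{\nu'}$. In the same way, the classes of $G(F)$ corresponding to $\delta$ are in bijection with the classes of $M(F)$ corresponding to $\delta\in M'_{\nu'}(F)$. The other elements of $\mathcal N$ contribute nothing. By the lemma, the identity to be checked is the one which says that $h_{\nu',n}$ is a transfer of $h_n$.

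Now let $D'$ and $D$ be as in (A1). By \ref{transpose}.(3),
$$
D'(f'_n)-D(f_n)=\sum_{\nu'}(r_{P'_{\nu'}}D')(h_{\nu',n})-(r_PD)(h_n).
$$
As a function of $n$, this is a finite linear combination of sequences $\lambda^n$ with $\lambda\neq0$. It vanishes for large $n$, hence also for $n=0$. So all $D'$ vanish on the difference between $f'_0$ and a transfer of $f_0$, and (A2) concludes the proof.\qed

\section{Generators of the cocenter}\label{cocenter}

In this section the characteristic of $F$ is arbitrary. The results of \ref{duality} and \ref{vanishing} are stated for $G$, and will be applied to its Levi subgroups.

\subsection{A duality}\label{duality}

Put $\Lambda=\Lambda_G$ and
$$
\cQ^\fs(G)=\bH^\fs(G)\Big/\sum_{P\neq G}t_P(\bH^\fs(M)).
$$
Let $\cV^\fs(G)$ be the space of virtual characters $D$ in $\fs$ whose constituents are trivial on $\Lambda$ and which satisfy $r_PD=0$ for all $P\neq G$. We use two results of \cite{BDK} (see also \cite{HL}):
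\begin{enumerate}
\item[(1)] there are rational numbers $c_P$ such that ${\bf A}=1+\sum_{P\neq G}c_P\,i_Pr_P$ annihilates all properly induced virtual characters;
\item[(2)] up to unramified twist, only finitely many irreducible characters in $\fs$ are not linear combinations of properly induced ones.
\end{enumerate}
Let $G(F)^1$ be the common kernel of the unramified characters of $G(F)$.

\begin{lem}
Let $h_1,\ldots,h_d\in\bH^\fs(G)$ be represented by measures supported in $G(F)^1$, and linearly independent in $\cQ^\fs(G)$. If $d\geq\dim\cV^\fs(G)$, then the $\varepsilon_z*h_j$, for $z\in\Lambda$, span $\cQ^\fs(G)$. In particular, $\cV^\fs(G)=0$ implies $\cQ^\fs(G)=0$.
\end{lem}

\begin{proof}
The spaces $\bH^\fs(G)$ and $\cQ^\fs(G)$ are graded by $G(F)/G(F)^1$. Let $\Sigma$ be a finite set of representatives of this group modulo $\Lambda$, containing the identity. Let $\bH_\Sigma$ and $\cQ_\Sigma$ be the parts with degrees in $\Sigma$. The $\Lambda$--translates of $\cQ_\Sigma$ span $\cQ^\fs(G)$, so it suffices to prove that $\dim\cQ_\Sigma\leq\dim\cV^\fs(G)$.

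The irreducible characters trivial on $\Lambda$ separate $\bH_\Sigma$. Indeed, twisting by the characters of $G(F)/G(F)^1\Lambda$ reduces this to homogeneous elements. For those it follows from \ref{notation}.(1), since every irreducible representation has an unramified twist trivial on $\Lambda$. Let $\mathcal C\subset\bH_\Sigma$ be the subspace on which all properly induced characters vanish. By (2), $\mathcal C$ is finite--dimensional. So every linear form on $\mathcal C$ is given by a virtual character $D$ in $\fs$ which is trivial on $\Lambda$.

The transpose of ${\bf A}$ is ${\bf A}^*f=f+\sum c_P\,t_P(f_P)$, where $f_P$ is the constant term. By (1), it maps $\bH_\Sigma$ to $\mathcal C$. Let $\ell$ be a linear form on $\cQ_\Sigma$, and choose $D$ agreeing with $\ell$ on $\mathcal C$. For $f\in\bH_\Sigma$ we have
$$
\ell(f)=\ell({\bf A}^*f)=D({\bf A}^*f)=({\bf A}D)(f).
$$
Thus ${\bf A}D$ vanishes on the images of the $t_P$, $P\neq G$, in the degrees $\Sigma$. By translation it does so in all degrees. Hence ${\bf A}D\in\cV^\fs(G)$, and $\cV^\fs(G)$ maps onto the dual of $\cQ_\Sigma$.
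\end{proof}

\subsection{Virtual characters without Jacquet modules}\label{vanishing}

An element of $W$ is {\it elliptic} if it lies in the Weyl group of no proper Levi subgroup containing $T$. We write $W_\chi$ for the stabilizer of a character $\chi$ of $T(F)$.

\begin{prop}
We have $\cV^\fs(G)=\bigoplus_\chi\cV_\chi$, where $\chi$ runs over the $W$--orbits of unitary characters in $\fs$ trivial on $\Lambda$, and $\cV_\chi$ lies in the span of the constituents of $i_B(\chi)$. Moreover:
\begin{enumerate}
\item[(i)] if $G\neq T$ and $i_B(\chi)$ is irreducible, then $\cV_\chi=0$;
\item[(ii)] if $G$ is split, then $\dim\cV_\chi$ is at most the number of elliptic elements of $W_\chi$, and $\cV_\chi=0$ if $\chi\circ\check\alpha=1$ for some root $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\in\cV^\fs(G)$. We first show that $D$ is tempered. By the Langlands classification, $D=\sum_jc_j\,i_{P_j}(\tau_j\otimes\lambda_j)$, where $c_j\neq0$, $\tau_j$ is irreducible tempered, $\lambda_j$ is real and strictly $P_j$--dominant, and the triples are distinct. Choose among the $\lambda_j$ one of maximal length, say $\lambda$, with parabolic subgroup $P=MU$, and suppose $P\neq G$.

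By the geometric lemma, the real central exponents of $r_{\bar P}\,i_{P_j}(\tau_j\otimes\lambda_j)$ are restrictions to $A_M$ of elements $w(\lambda_j+\mu)$. Since $\tau_j$ is tempered, $w\mu$ is a non--negative combination of roots in $\bar U$. Hence
$$
(\lambda,w(\lambda_j+\mu))\leq(\lambda,w\lambda_j)\leq(\lambda,\lambda).
$$
Equality forces $\lambda_j=\lambda$, $P_j=P$ and $w\in W_M$. So the part of $r_{\bar P}D$ with real central exponent $\lambda$ is $\sum_{\lambda_j=\lambda}c_j\,\tau_j\otimes\lambda$, which is not zero. This is a contradiction, so $D$ is tempered.

The Aubert involution ${\bf D}=\sum_P(-1)^{\dim A_M/A_G}i_Pr_P$ fixes $D$. By \cite{Au}, it sends an irreducible $\pi$ to $\pm\hat\pi$, with $\hat\pi$ irreducible and $r_{\bar B}\hat\pi=r_B\pi$. So if $\pi$ is a constituent of $D$, then so is $\hat\pi$, and both are tempered. The real parts of the exponents in $r_B\pi$ then lie both in the cone of positive roots and in the cone of negative roots. They are therefore zero, and $\pi$ is a constituent of a unitary principal series. The decomposition follows, since Jacquet functors respect cuspidal supports.

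The operator ${\bf A}$ is the identity on $\cV_\chi$. So $\cV_\chi$ injects into the space of virtual characters modulo properly induced ones. This gives (i).

For (ii) we use the theory of the $R$--group (\cite{Ke}, \cite[\S2]{A1}). The commuting algebra of $i_B(\chi)$ is spanned by intertwining operators indexed by the group $R_\chi$ of those $w\in W_\chi$ which preserve the set of positive roots $\alpha$ with $\chi\circ\check\alpha=1$. The traces of $i_B(\chi)$ twisted by these operators span the characters of its constituents. When $w$ is not elliptic, the twisted trace is properly induced. Finally, if the above set of roots is not empty, then $R_\chi$ fixes its sum and has no elliptic element.
\end{proof}

\begin{proof}[Proof of theorem 1.(ii)]
The hypothesis is inherited by each Levi subgroup $M$ and each $W$--conjugate of $\chi_0$. So for $M\neq T$, the proposition and the lemma of \ref{duality} show that $\bH^\fs(M)$ is spanned by images of the cocenters of smaller Levi subgroups. We conclude by transitivity.
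\end{proof}

\subsection{Pairs of elements of the dual torus}\label{pairs}

From now until the end of section \ref{DL}, $G$ is split with connected center.

\begin{lem}
Let $x\in\check T$ and $\Psi=\Phi_{M,x}$.
\begin{enumerate}
\item[(i)] Let $y\in\check T$ satisfy $\Phi_{M,y}\cap\Psi=\emptyset$, and suppose that the stabilizer $\Gamma$ of $(x,y)$ in $W_M$ contains an elliptic element. Then $\Psi$ is exceptional, and $\Gamma$ is isomorphic to the dual of $\Omega$, with the elliptic elements corresponding to the primitive characters. The orbit $W_\Psi y$ is determined by $x$ and by the image of $y$ in $\check M/\check M_{\rm der}$.
\item[(ii)] Suppose $\Psi$ is exceptional, and let $\sigma$ be a Coxeter element of $W_\Psi$. Every primitive character is of the form $\eta_\kappa$, with $\kappa\in W_Mx$ fixed by $\sigma$. If $\kappa\in\check T$ is fixed by $\sigma$ and $\eta_\kappa$ is primitive, then $\Phi_{M,\kappa}$ is disjoint from $\Psi$ and $W_M$--conjugate to it.
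\end{enumerate}
\end{lem}

\begin{proof}
Multiplying by elements of $Z(\check M)^\circ$ and decomposing $\check M_{\rm der}$ as a product, we may assume that $\check M$ is simple and simply connected. Let $\check H$ be the centralizer of $x$. In both cases $W_\Psi$ contains an elliptic element, so $\check H$ is semisimple. Thus $x$ is conjugate to a vertex of the alcove, and the diagram of $\check H$ is obtained by deleting one node from the extended diagram of $\check M$. The group $\pi_1(\check H)=\ZZ\Phi_M/\ZZ\Psi$ is cyclic and generated by the deleted coroot. Its order $n$ is the coefficient of this coroot in the relation between the coroots of the extended diagram.

(i) Lift $y$ to a regular element $\tilde y$ of $\check H_{\rm sc}$. Then $c(w)=w(\tilde y)\tilde y^{-1}$ defines an injective homomorphism $c:\Gamma\rightarrow\pi_1(\check H)$. Let $w\in\Gamma$ be elliptic. Then $\tilde y$ has finite order, so in each simple factor of $\check H_{\rm sc}$ it comes from an interior point of an alcove. This point is fixed by an element of the extended affine Weyl group with linear part $w$. That element preserves the alcove and has only one fixed point, so it permutes the vertices transitively. Hence the factor is $SL_m$, and $w$ acts on it as an $m$--cycle.

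Since $\tilde y$ is regular, the component of $c(w)$ in $\mu_m$ has order $m$. So the eigenvalues of $\tilde y$ in $SL_m$ are the roots of $X^m=(-1)^{m-1}$. This proves the uniqueness of $W_\Psi y$. As $\pi_1(\check H)$ embeds in the product of the $\mu_m$, the element $c(w)$ generates it, and $n$ is the least common multiple of the integers $m$. Hence $\Gamma$ is cyclic of order $n$, and its elliptic elements are its generators. Inspection of the extended diagrams shows that the nodes for which all factors are $SL_m$ with $m\mid n$ are those of the table.

(ii) In each column of the table, the deleted node is long, and it is joined to each chain $A_{m-1}$ at a position prime to $m$. So a generator of $\pi_1(\check H)$ has a component of order $m$ in each $SL_m$. Moreover no other node gives the same type, so the elements with a centralizer of this type form a single conjugacy class.

By \ref{exceptional pairs}.(1), the character $\eta_\kappa$ corresponds to $\sigma(\tilde\kappa)\tilde\kappa^{-1}\in\pi_1(\check H)$ or to its inverse. It is therefore primitive if and only if, in each $SL_m$, the entries of $\tilde\kappa$ taken along the cycle $\sigma$ form a geometric progression whose ratio is the component of a generator. Every generator arises in this way. Such a $\tilde\kappa$ is regular, that is, $\Phi_{M,\kappa}\cap\Psi=\emptyset$. Applying (i) to $(x,\kappa)$ and to $(\kappa,x)$, we see that $\Phi_{M,\kappa}$ is exceptional, with the same $n=\vert\Gamma\vert$. Hence $\kappa$ is conjugate to $x$.
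\end{proof}

\subsection{An upper bound}\label{bound}

\begin{prop}
Assume {\rm(P)}, and let $\ft$ be the block of $M(F)$ attached to a character $\psi_0$ of $\cT$. If $\cV^\ft(M)\neq0$, then $(M,\psi_0)$ is exceptional, and $\dim\cV^\ft(M)$ is at most the number of primitive characters of $\Omega$.
\end{prop}

\begin{proof}
We may assume $M\neq T$. Let $\chi$ extend $\psi_0$, with $\cV_\chi\neq0$, and let $\varphi:F^\times\rightarrow\check T$ be its parameter. By \ref{vanishing}, no root of $\check M$ is trivial on the image of $\varphi$, and an elliptic $w\in W_M$ fixes this image pointwise. In $SL$ and $Sp$, the centralizer of any subset of a maximal torus is connected. So $\check M_{\rm der}$ has no factor of these types, and (P) gives $p>5$.

Let $u\in\varphi(1+\fp)$. Since $w$ fixes $u$, the centralizer of $u$ in $\check M_{\rm der}$ is semisimple. So the order of $u$ in each simple factor of $\check M_{\rm ad}$ is a coefficient of the extended diagram, and is at most $6$. As $u$ has $p$--power order, it is central. It lies in $Z(\check M)^\circ$, because the center of $\check M_{\rm der}$ has order prime to $p$. Thus $\psi_0=\omega\vert_\cT\cdot\theta$ as in \ref{exceptional pairs}, with $\theta$ of depth zero.

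Let $x$ be the value of $\varphi$ on a generator of $\mu_{q-1}(F)$, and $y=\varphi(\varpi)$. The lemma of \ref{pairs} shows that $(M,\psi_0)$ is exceptional. Since $\chi$ is trivial on $\Lambda_M$, we have $y\in\check M_{\rm der}$. By the same lemma, the orbit of $\chi$ is unique, and the number of elliptic elements in its stabilizer is the number of primitive characters.
\end{proof}

\section{Deligne--Lusztig functions}\label{DL}

We assume (P), and we fix an exceptional pair $(M,\psi_0)$ with $M\neq T$. Let $\ft$ be the block of $M(F)$ attached to $\psi_0$. Multiplication by $\omega^{-1}$ commutes with transfer and with the maps $t_P$, so in \ref{blocks}--\ref{independence} we may take $\omega=1$.

\subsection{Their blocks}\label{blocks}

\begin{lem}
In any characteristic:
\begin{enumerate}
\item[(i)] the classes $f_v$ and $h_\eta$ lie in $\bH^\ft(M)$;
\item[(ii)] if $\eta_\kappa$ is primitive, then $(-1)^{\dim T/A_M}R^{M'_\kappa}(\sigma,\theta)$ is the character of a cuspidal representation of $M'_\kappa(k)$, and it is invariant under the adjoint group.
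\end{enumerate}
\end{lem}

\begin{proof}
In both cases, embed the finite reductive group in one with connected center and the same derived group, and extend $\theta$. The Deligne--Lusztig characters of the larger group restrict to those of the smaller one.

(i) The centralizer of the semisimple element dual to $\theta$ is split, with root system $\check\Psi$, all of whose components are of type $A$. All its unipotent characters lie in the principal series. By the Jordan decomposition \cite[4.23]{Lu}, every constituent of $R^{L_v}(\sigma,\theta)$ therefore occurs in the principal series of $\theta$. So an irreducible representation with non--zero trace on $f_v$ contains the inflation of $\theta$ to an Iwahori subgroup. Such a representation lies in $\ft$ \cite{R,Ha}.

(ii) By \ref{pairs}, no root of $M'_\kappa$ lies in $\Psi$. So the character is non--singular, and its extension is in general position \cite[5.16]{DL}. The torus of type $\sigma$ is elliptic. Hence on the larger group we obtain, up to the stated sign, an irreducible cuspidal character \cite[7.4, 8.3]{DL}.
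\end{proof}

\subsection{Their transfer}\label{KV}

In \ref{KV}--\ref{end char zero}, ${\rm char}(F)=0$. The theorem of Kazhdan and Varshavsky \cite[Theorem 2.2.5]{KV} has two hypotheses: $p$ does not divide $\vert W_M\vert$, and ${\rm Lie}(S)(k)$ contains an element which is strongly regular for $M$. In our situation, its conclusion is that a transfer of $f_v$ to $M'=M'_s$ is
$$
\sum_b\langle{\rm inv}(\iota_v,\iota_0),\kappa_b\rangle\,\phi_b .
$$
Here $b$ runs over the conjugacy classes of embeddings $S\rightarrow M'$ over $k$ compatible with $\iota_v$, and $\kappa_b\in\check S$ is the image of $s$. The measure $\phi_b$ is the product of $e_{M'(\fo)}$ with the Deligne--Lusztig character attached to $b$ and to the same character of $S(k)$ as $f_v$.

The first hypothesis follows from (P). It implies that regular elements of the Lie algebra are strongly regular, and that the second hypothesis may be checked on each simple factor.

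If $n=2$, then $\sigma=-1$. The roots have height at most $5<p$, so a suitable multiple of the sum of the positive coroots is a regular element of ${\rm Lie}(S)(k)$.

If $n>2$, we count. The kernel of a root $\alpha$ in ${\rm Lie}(S)(k)$ depends only on the $\sigma$--orbit of $\pm\alpha$. It has codimension at least $2$ unless $\sigma\alpha=-\alpha$, because non--proportional roots remain independent modulo $p$. For $F_4$ and $E_6$, the element $\sigma$ has order $3$, and there are at most $36<q^2$ pairs of roots. For $E_7$ and $E_8$, the $(-1)$--eigenspace of $\sigma$ has dimension at most $3$ and $2$, so it contains at most $6$ and $3$ pairs of roots. The other pairs form at most $31$ and $60$ orbits. The proportion of singular elements is thus at most $6/q+31/q^2$ and $3/q+60/q^2$ respectively. Both are $<1$ for $q\geq11$. So the second hypothesis holds in all cases.

The map $b\mapsto\kappa_b$ is a bijection onto the set of $\kappa\in W_Ms$ fixed by $\sigma$. If $u\in W_M$ takes $\kappa_b$ to $s$, then $\phi_b={}^uh'_{\kappa_b}$. Averaging over $v$, we obtain that
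$$
\sum_{\kappa\in W_Ms,\ \sigma\kappa=\kappa,\ \eta_\kappa=\eta}{}^{u_\kappa}h'_\kappa\qquad(u_\kappa\kappa=s)\leqno{(1)}
$$
is a transfer of $h_\eta$ to $M'_s$. This holds for every $s\in\check T$.

\subsection{Their independence}\label{independence}

\begin{prop}
Let $\kappa$ be fixed by $\sigma$, with $\eta_\kappa$ primitive. There is a stable sum $D'$ of unitary supercuspidal characters of $M'_\kappa(F)$ whose lift $D$ to $M(F)$ has the following properties. All proper Jacquet modules of $D$ vanish, and for primitive $\eta$ we have $D(h_\eta)\neq0$ if and only if $\eta=\eta_\kappa$.
\end{prop}

\begin{proof}
Put $M'=M'_\kappa$. Let $\tau$ be an irreducible constituent of $\pm R^{M'}(\sigma,\theta)$. Let $\pi'$ be an irreducible unitary representation of $M'(F)$ containing the inflation of $\tau$; it is supercuspidal \cite{MP}. Let $D'$ be the sum of the distinct conjugates of $\pi'$ under $M'_{\rm ad}(F)$. By \ref{pairs}, $M'_{\rm ad}$ is a product of groups $PGL_m$. So by the Skolem--Noether theorem, stably conjugate strongly regular elements of $M'(F)$ are conjugate under $M'_{\rm ad}(F)$. Hence $D'$ is stable.

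The groups $M$ and $M'$ have the same semisimple rank. So if we apply \ref{descent statement} to a proper parabolic subgroup of $M$, all the parabolic subgroups of $M'$ that occur are proper. Their Jacquet functors annihilate $D'$. Therefore the proper Jacquet modules of $D$ vanish.

By \ref{KV}.(1), $D(h_\eta)$ is the sum of the numbers $D'({}^uh'_{\kappa_1})$, where $\kappa_1\in W_M\kappa$ is fixed by $\sigma$, $\eta_{\kappa_1}=\eta$ and $u\kappa_1=\kappa$. By \ref{blocks}.(ii), these numbers are multiplicities, up to a common sign. The one with $\kappa_1=\kappa$ is not zero. Hence $D(h_{\eta_\kappa})\neq0$.

Conversely, suppose $D'({}^uh'_{\kappa_1})\neq0$. Two cuspidal depth zero types contained in one irreducible representation are conjugate \cite{MP}. So $\tau$ is conjugate under $M'_{\rm ad}(k)$ to a constituent of $\pm R^{M'}(u\sigma u^{-1},{}^u\theta)$. By \ref{blocks}.(ii), this character is not orthogonal to $R^{M'}(\sigma,\theta)$. By the orthogonality relations \cite[6.8]{DL}, we may change $u$ by an element of the Weyl group of $M'$ so that it centralizes $\sigma$ and fixes $\theta$. Then $u\in W_\Psi$, and this group acts trivially on $\Omega$. So \ref{exceptional pairs}.(1) gives $\eta_{\kappa_1}=\eta_\kappa$.
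\end{proof}

Every primitive character is some $\eta_\kappa$, by \ref{pairs}. We deduce the

\begin{cor}
The $h_\eta$, for $\eta$ primitive, are linearly independent in $\cQ^\ft(M)$.
\end{cor}

\subsection{End of the proofs in characteristic zero}\label{end char zero}

\begin{proof}[Proof of theorem 2]
Let $M$ be a Levi subgroup, and $\ft$ its block attached to some $\psi_0\in W\chi_0$. We apply the lemma of \ref{duality} and the proposition of \ref{bound}. If $(M,\psi_0)$ is not exceptional, then $\cQ^\ft(M)=0$. If it is exceptional, then by \ref{blocks} and the corollary of \ref{independence}, the $\varepsilon_z*h_\eta$ span $\cQ^\ft(M)$; for $M=T$ this is obvious. Assertion (i) follows by induction on $M$ and transitivity.

For split data, transfer commutes with translation by $z\in\Lambda_M$. So the formula in (ii) follows from \ref{descent statement} and \ref{KV}.(1), since $w\mapsto w^{-1}s$ is a bijection $W^s\rightarrow Ws$. The last sentence of (ii) is contained in \ref{pairs} and \ref{blocks}.
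\end{proof}

\begin{proof}[Proof of theorem 3]
If (b) holds, the sums in theorem 2.(ii) are empty for $M\neq T$, and (a) follows.

Suppose that (b) fails for $(M,\psi_0)$. By \ref{pairs}.(ii), there is $w\in W^s$ such that $\kappa=w^{-1}s$ is fixed by $\sigma$ and $\eta_\kappa$ is primitive. Take $D'$ and $D$ as in \ref{independence}, twisted by $\omega$, which we may choose unitary. Then $D$ is tempered and has a non--zero component in the block of $\psi_0$. Let $\lambda$ be a real unramified character of $M(F)$ which is strictly $P$--dominant. Standard modules are linearly independent, so $i_P(D\otimes\lambda)$ has a non--zero component in $\fs$. Choose $f\in\bH^\fs(G)$ on which it does not vanish, and let $f'$ be any transfer of $f$. Since constant terms commute with transfer,
$$
i_{P'_w}\big({}^w(D'\otimes\lambda)\big)(f')=i_P(D\otimes\lambda)(f)\neq0 .
$$
So $f'$ has a non--zero component in a block whose cuspidal support lies on a Levi subgroup other than $T$. Thus (a) fails.

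Finally, let $\chi_0$ have depth zero and $\Phi'=\Phi_{G,\chi_0}$. Then (b) says that there is no exceptional pair with $M\neq T$. If the center of $G'$ is connected, the same holds for its Levi subgroups. The groups $\ZZ\Phi_M/\ZZ\Phi_{M,\psi_0}$ are then torsion free, and there is no such pair.

If the center of $G'$ is not connected, then $\check G'_{\rm der}$ is not simply connected. Let $y$ be the image of the barycenter of an alcove of $\check G'_{\rm sc}$. It is regular in $\check G'$ and fixed by some $w\neq1$ in $W'$. After conjugating by $W$, we may assume that $w$ is elliptic in a standard Levi subgroup $M\neq T$. Then \ref{pairs}.(i) produces an exceptional pair.
\end{proof}

\section{Passage to positive characteristic}\label{close fields}

In this section $F=k((\varpi))$. We return to the general situation of \ref{notation}.

\subsection{Lifting to close fields}\label{lifting}

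For $i\geq1$, let $F_i$ be a totally ramified extension of degree $i$ of $W(k)[1/p]$, with ring of integers $\fo_i$ and uniformizer $\varpi_i$. Then $\fo_i/\varpi_i^i\simeq\fo/\varpi^i$. Fix a non--principal ultrafilter on the set of indices; ``almost all $i$'' refers to it. Let $\cR$ be the subring of the ultraproduct of the $F_i$ formed by the sequences whose valuations are bounded below. Passing to the limit modulo each power of the uniformizer gives a surjection $\cR\rightarrow F$, $x\mapsto\bar x$. Its kernel consists of the non--units. By Newton's lemma in the fields $F_i$, the local ring $\cR$ is henselian. It is a variant of the ring of Li-Huerta used in \cite{BI}.

A smooth affine $\cR$--scheme $X$ defines $F_i$--schemes $X_i$ for almost all $i$, and $X(\cR)\rightarrow X(F)$ is surjective. A compact open subset $C\subset X(F)$ defines compact open subsets $C_i\subset X_i(F_i)$ with the following property:
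\begin{enumerate}
\item[(1)] $x_i\in C_i$ for almost all $i$ if and only if $(x_i)$ is a point of $X(\cR)$ with reduction in $C$.
\end{enumerate}
Indeed, in an affine embedding $C$ is cut out by finitely many balls, and we take the corresponding balls over $F_i$. To prove that a property holds on all of $C_i$ for almost all $i$, it is enough to prove it for almost all $i$ along each point of $X(\cR)$ above $C$. For otherwise we could choose a counterexample for almost every $i$.

A finite separable extension $E/F$ lifts uniquely to a finite \'etale $\cR$--algebra $\cR_E$, and so it gives extensions $E_i/F_i$. They are obtained by lifting an Eisenstein polynomial, hence they are the extensions attached to $E$ by Deligne \cite{De}; cf. \cite[2.1]{BI}. Deligne's isomorphisms identify the quotients of $W_F$ and $W_{F_i}$ by the $i$--th upper ramification groups. So any continuous cocycle of $W_F$ with values in a complex dual group can be transported to $W_{F_i}$, for almost all $i$. The compatibility with class field theory \cite[3.6]{De} reads:
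\begin{enumerate}
\item[(2)] if a character $\xi$ of $E^\times$ is transported to $\xi_i$, and if $x\in\cR_E^\times$, then $\xi_i(x_i)=\xi(\bar x)$ for almost all $i$.
\end{enumerate}
Tori and pinned quasi--split groups are determined by Galois actions on their root data, so they lift to $\cR$. Transporting the embedding of $L$--groups, we obtain an endoscopic datum $G'_i$ of $G_i$.

If $K\subset G(F)$ is a compact open subgroup, then by (1) the $K_i$ are subgroups, and inclusions and indices are preserved. So we may define $f_i\in\cH(G_i)$, for $f\in\cH(G)$, by linearity and the rule $(\varepsilon_{\bar g}*e_K)_i=\varepsilon_{g_i}*e_{K_i}$, where $g\in G(\cR)$. A convolution product is computed by a finite decomposition into cosets. Therefore $(f*f_1)_i=f_i*(f_1)_i$ for almost all $i$.

\begin{lem}
Let $t_P(h)$ be the measure \ref{transpose}.(2). Then $(t_P(h))_i$ represents the class $t_P(h_i)$, for almost all $i$.
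\end{lem}

\begin{proof}
As $\cR$ is local, a point of $G(\cR)$ whose reduction lies in the open cell $\bar UMU$ lies itself in this cell. So $K_i$ has an Iwahori decomposition, whose factors are the lifts of those of $K$. Positivity and the values of $\delta_P$ are preserved. Hence $t^+$ commutes with lifting, and the relations \ref{transpose}.(1) hold for the lifts of $E$ and $E'$. These facts are all that was used to prove \ref{transpose}.(3).
\end{proof}

\subsection{Transfer factors}\label{factors}

Let $C$ be a torus over $\cR$, $c\in C(\cR)$ and $b\in H^1(W_F,\check C)$. We claim that the Langlands pairings satisfy
$$
\langle b_i,c_i\rangle=\langle b,\bar c\rangle\quad\hbox{for almost all $i$.}\leqno{(1)}
$$
For an induced torus, this is \ref{lifting}.(2). In general, embed $C$ in an induced torus $C_1$. Characters of $C(F)$ extend to $C_1(F)$, so $b$ is the image of a class in $H^1(W_F,\check C_1)$. The claim follows by functoriality.

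\begin{lem}
Let $\delta\in G'(\cR)$ and $\gamma\in G(\cR)$ correspond to each other, with $\bar\gamma$ strongly regular. Then $\Delta(\delta_i,\gamma_i)=\Delta(\bar\delta,\bar\gamma)$ for almost all $i$.
\end{lem}

\begin{proof}
The centralizers of $\delta$ and $\gamma$ are identified with a torus $S$ over $\cR$. We compute with this identification, so that $\Delta_{{\rm III}_1}=1$. Choose $\chi$--data over $F$ and transport them. Choose a Galois extension $E/F$ splitting $S$ and $T$, and $a$--data in $\cR_E^\times$. These exist, since the kernel of the trace of a quadratic \'etale algebra over a local ring is generated by a unit.

The factor $\Delta_{\rm II}$ is a product of values of the $\chi$--data at the units $(\alpha(\gamma)-1)/a_\alpha$. So \ref{lifting}.(2) applies to it.

The factor $\Delta_{{\rm III}_2}$ is the pairing of $\gamma$ with a class in $H^1(W_F,\check S)$. This class is built from the $\chi$--data and the embedding of $L$--groups, by formulas which commute with transport. So (1) applies to it.

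The factor $\Delta_{\rm I}$ is the Tate--Nakayama pairing of $s$ with the splitting invariant. Enlarging $E$, we may conjugate $T$ to $S$ by an element of $G_{\rm sc}(\cR_E)$. The formula of \cite[2.3]{LS} then gives a cocycle of ${\rm Gal}(E/F)$ in $S_{\rm sc}(\cR_E)$, which specializes to the splitting invariants over $F$ and over the $F_i$. Embed $S_{\rm sc}$ in the Weil restriction from $\cR_E$ of its base change, and let $C$ be the quotient. By Shapiro's lemma, the class of our cocycle is the coboundary of some $c\in C(\cR)$. Up to a fixed sign in the exponent, $\Delta_{\rm I}$ is the Langlands pairing of $c$ with the coboundary of $s$ in $H^1(W_F,\check C)$ \cite[A.3]{KS}. So (1) applies again.
\end{proof}

\subsection{Orbital integrals}\label{specialization}

\begin{prop}
Let $f\in\cH(G)$ and $f'\in\cH(G')$. If $f'_i$ is a transfer of $f_i$ for almost all $i$, then $f'$ is a transfer of $f$.
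\end{prop}

\begin{proof}
Lift a strongly $G$--regular element of $G'(F)$ to $\delta\in G'(\cR)$, and let $S$ be its centralizer. Fix a Haar measure on $S(F)$. Give $S_i(F_i)$ the Haar measure for which lifting preserves the volumes of compact open subgroups.

Let $X\subset G$ be the scheme of elements corresponding to $\delta$. It is a fiber of the adjoint quotient, so it is closed. It is \'etale locally isomorphic to $G/T$, so it is smooth. The transporter between two points of $X(\cR)$ is a torsor under a torus. Hence, by Hensel's lemma, two points with the same reduction are conjugate by an element of $G(\cR)$ with trivial reduction.

Let $f$ be biinvariant under $K$. The right hand side of \ref{notation}.(2) at $\bar\delta$ is
$$
\sum_{\bar\gamma}\Delta(\bar\delta,\bar\gamma)\,\vert D_G(\bar\gamma)\vert^{1/2}\,
\frac{f(\bar\gamma K)}{{\rm vol}(G_{\bar\gamma}(F)\cap K)},\leqno{(1)}
$$
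where $\bar\gamma$ runs over the finitely many $K$--conjugacy classes in $X(F)\cap{\rm Supp}(f)$. Lift their representatives to $\gamma\in X(\cR)$. By \ref{lifting}.(1) and the remark on transporters, the $\gamma_i$ represent the $K_i$--conjugacy classes in $X_i(F_i)\cap{\rm Supp}(f_i)$, each exactly once, for almost all $i$. The subgroup $G_{\bar\gamma}(F)\cap K$ of $S(F)$ lifts to the corresponding subgroup for $\gamma_i$, so it has the same volume. The discriminant is a unit of $\cR$, so its absolute value is preserved. The transfer factor is preserved by \ref{factors}.

Thus (1) equals the right hand side of \ref{notation}.(2) for $f_i$ at $\delta_i$, for almost all $i$. The same argument applies to the left hand side, with $G'$ in place of $G$ and without transfer factor.
\end{proof}

\subsection{End of the proofs}

For theorem 1.(i), the set $\mathcal J$ is the same over $F$ and over $F_i$. By \ref{factors}.(1), we have $(a^j)_i=(a_i)^j$ for almost all $i$. So the assertion follows from the characteristic zero case, the lemma of \ref{lifting} and the proposition of \ref{specialization}. Theorem 1.(ii) was proved in \ref{vanishing} in any characteristic.

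For theorem 2, condition (P) is the same over $F$ and over $F_i$. The pro--unipotent radical of a parahoric subgroup $K_v$ is a product of subgroups of $T(F)$ and of the root groups in the open cell. So it lifts to the analogous group over $F_i$. The group $K_v$ is generated by this radical, by $\cT$ and by affine root groups. Hence $K_v$ also lifts to the analogous group, with the same quotient $L_v(k)$. The character $\omega$ lifts by \ref{factors}.(1). Therefore $h_\eta$ and $h'_\kappa$ lift to the measures of the same name over $F_i$, and assertion (ii) follows as before.

In the proof of (i), characteristic zero was used only for the corollary of \ref{independence}. Suppose that a linear combination of the $h_\eta$ vanishes in $\cQ^\ft(M)$. It is then a finite sum of commutators and of measures \ref{transpose}.(2) attached to proper parabolic subgroups of $M$. By \ref{lifting}, this relation lifts to $F_i$ for almost all $i$. The corollary over $F_i$ shows that all the coefficients are zero. So the corollary holds over $F$, and the proof of theorem 2 is complete.\qed

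\begin{thebibliography}{BDK}
\small
\bibitem[A1]{A1} J. Arthur, {\it On elliptic tempered characters}, Acta Math. {\bf 171} (1993), 73--138.
\bibitem[A2]{A2} J. Arthur, {\it On local character relations}, Selecta Math. {\bf 2} (1996), 501--579.
\bibitem[Au]{Au} A.-M. Aubert, {\it Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$--adique}, Trans. Amer. Math. Soc. {\bf 347} (1995), 2179--2189; erratum, {\bf 348} (1996), 4687--4690.
\bibitem[BC]{BC} D. Barbasch, D. Ciubotaru, {\it Hermitian forms for affine Hecke algebras}, arXiv:1312.3316.
\bibitem[BI]{BI} S. Bartling, K. Ito, {\it Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.
\bibitem[BDK]{BDK} J. Bernstein, P. Deligne, D. Kazhdan, {\it Trace Paley--Wiener theorem for reductive $p$--adic groups}, J. Analyse Math. {\bf 47} (1986), 180--192.
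\bibitem[BFM]{BFM} A. Borel, R. Friedman, J. Morgan, {\it Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. {\bf 157} (2002).
\bibitem[Bu]{Bu} C. Bushnell, {\it Representations of reductive $p$--adic groups: localization of Hecke algebras and applications}, J. London Math. Soc. {\bf 63} (2001), 364--386.
\bibitem[BK]{BK} C. Bushnell, P. Kutzko, {\it Smooth representations of reductive $p$--adic groups: structure theory via types}, Proc. London Math. Soc. {\bf 77} (1998), 582--634.
\bibitem[C]{C} W. Casselman, {\it Characters and Jacquet modules}, Math. Ann. {\bf 230} (1977), 101--105.
\bibitem[Da]{Da} J.-F. Dat, {\it On the $K_0$ of a $p$--adic group}, Invent. Math. {\bf 140} (2000), 171--226.
\bibitem[De]{De} P. Deligne, {\it Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.
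\bibitem[DL]{DL} P. Deligne, G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.
\bibitem[EM]{EM} S. Evens, I. Mirkovi\'c, {\it Fourier transform and the Iwahori--Matsumoto involution}, Duke Math. J. {\bf 86} (1997), 435--464.
\bibitem[Ha]{Ha} T. Haines, {\it Base change for Bernstein centers of depth zero principal series blocks}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 45} (2012), 681--718.
\bibitem[HL]{HL} G. Henniart, B. Lemaire, {\it Repr\'esentations des espaces tordus sur un groupe r\'eductif connexe $p$--adique}, Ast\'erisque {\bf 386} (2017).
\bibitem[Hi]{Hi} K. Hiraga, {\it On functoriality of Zelevinski involutions}, Compos. Math. {\bf 140} (2004), 1625--1656.
\bibitem[J]{J} W. Jiang, {\it Base change fundamental lemma for central elements in depth--zero Hecke algebras over local function fields}, arXiv:2607.10073.
\bibitem[K1]{K1} D. Kazhdan, {\it Cuspidal geometry of $p$--adic groups}, J. Analyse Math. {\bf 47} (1986), 1--36.
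\bibitem[K2]{K2} D. Kazhdan, {\it Representations of groups over close local fields}, J. Analyse Math. {\bf 47} (1986), 175--179.
\bibitem[KV]{KV} D. Kazhdan, Y. Varshavsky, {\it On endoscopic transfer of Deligne--Lusztig functions}, Duke Math. J. {\bf 161} (2012), 675--732; numbering as in arXiv:0902.3426.
\bibitem[Ke]{Ke} D. Keys, {\it On the decomposition of reducible principal series representations of $p$--adic Chevalley groups}, Pacific J. Math. {\bf 101} (1982), 351--388.
\bibitem[KS]{KS} R. Kottwitz, D. Shelstad, {\it Foundations of twisted endoscopy}, Ast\'erisque {\bf 255} (1999).
\bibitem[La]{La} J.-P. Labesse, {\it Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. {\bf 61} (1990), 519--530.
\bibitem[LS]{LS} R. Langlands, D. Shelstad, {\it On the definition of transfer factors}, Math. Ann. {\bf 278} (1987), 219--271.
\bibitem[LM]{LM} B. Lemaire, M. Mishra, {\it Matching of orbital integrals (transfer) and Roche Hecke algebra isomorphisms}, Compos. Math. {\bf 156} (2020); numbering as in arXiv:1711.01098.
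\bibitem[Li]{Li} S. Li, {\it Base change fundamental lemma for Bernstein centers of principal series blocks}, arXiv:2602.12336.
\bibitem[Lu]{Lu} G. Lusztig, {\it Characters of reductive groups over a finite field}, Ann. of Math. Stud. {\bf 107}, Princeton, 1984.
\bibitem[Ma]{Ma} M. J. Mackie, {\it Weights and characters for affine Hecke algebras}, arXiv:2607.10010.
\bibitem[MW]{MW} C. M{\oe}glin, J.-L. Waldspurger, {\it Stabilisation de la formule des traces tordue}, Progr. Math. {\bf 316}, {\bf 317}, Birkh\"auser, 2016.
\bibitem[MP]{MP} A. Moy, G. Prasad, {\it Jacquet functors and unrefined minimal $K$--types}, Comment. Math. Helv. {\bf 71} (1996), 98--121.
\bibitem[N]{N} B. C. Ng\^o, {\it Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES {\bf 111} (2010), 1--169.
\bibitem[R]{R} A. Roche, {\it Types and Hecke algebras for principal series representations of split reductive $p$--adic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 31} (1998), 361--413.
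\bibitem[St]{St} R. Steinberg, {\it Torsion in reductive groups}, Adv. Math. {\bf 15} (1975), 63--92.
\bibitem[W]{W} J.-L. Waldspurger, {\it Le lemme fondamental implique le transfert}, Compos. Math. {\bf 105} (1997), 153--236.
\end{thebibliography}

\end{document}
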